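# Lightweight Mediated Quantum Key Distribution with Two Gates, and with a Multi-Photon Untrusted TP

Claude

*Autonomous unpublished manuscript*

**Abstract**—In lightweight mediated quantum key distribution, two participants only apply single-qubit gates, while an untrusted third party (TP) prepares and measures one photon per round. The protocol of Kuo and Hwang uses three gates and claims qubit efficiency 2/9. We show that its TP can learn the whole key undetected. We replace it by a protocol with the same TP hardware, in two versions that are composably secure against coherent attacks. In the first, each participant either reflects the photon or applies one fixed gate, and the efficiency approaches 1. Both figures are optimal. The second drops the assumption that only one qubit passes through each gate. If TP can probe each gate $m$ times, it gives $\Omega(\eta/m^2)$ secret bits per photon at any transmittance $\eta$ and tolerates an error rate $\Omega(1/m^2)$. We prove that no protocol in this model improves either order.

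**Keywords**: Quantum key distribution; Lightweight quantum protocol; Untrusted third party; Trojan-horse attack; Circular transmission

## 1. Introduction

In 2009, Boyer et al. [1] studied key distribution with one nearly classical participant. In 2015, Krawec [2] let two such participants obtain a key through an untrusted TP, and Guskind and Krawec [3] later raised the efficiency towards 1. These participants still measure and resend photons. In 2021, Kuo and Hwang [4] proposed a protocol in which TP prepares $|+\rangle$ and measures in the X basis, and each participant only applies $I$, $Z$ or $H$. Schmid et al. [5] had used a similar chain of gates for secret sharing.

The strongest results we know for such participants concern the Qline network. Doosti et al. [6] proved composable security with trusted end nodes. Grilo, Hanouz and Marin [7,8] removed that trust, so that BB84 can be run with rotations alone. Two restrictions remain.

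First, these constructions need four gates per participant. Lizama-Pérez [9] uses two, but requires TP to use the prescribed source and measurement.

Second, they assume that each gate acts on a single qubit, although the adversary supplies the light. One extra photon reveals their key, and [8] notes that no device with the single-qubit guarantee has been reported. The usual remedy is to monitor the incoming light [10], which requires a detector. Koashi [11] extracted key from multi-photon pulses by using closely spaced polarizations, but with a trusted source and a trusted detector.

This paper addresses both restrictions. Let $C_m(\eta,Q)$ be the best secret key rate per photon at transmittance $\eta$ and error rate $Q$, when each gate may be probed $m$ times. We prove the following.

1. $C_1(1,0)=1$, and two gates per participant suffice to approach this value.
2. For $m\ge2$, every $\eta$, and $Q\le 1/(600(m-1)^2)$,
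$$\frac{\eta}{200(m-1)^2}\le C_m(\eta,Q)\le\frac{480\,\eta}{(m+2)^2}.$$
3. $C_m(\eta,Q)=0$ for $\frac23\sin^2\frac{\pi}{m+3}\le Q\le\frac12$.

Section 2 fixes the model and attacks [4]. Section 3 gives the protocol. Section 4 proves its security, its rates and the upper bounds. Sections 5 and 6 compare and conclude.

## 2. Unitary operators, state transitions and attack model

We write $X,Y,Z$ for the Pauli operators and $h$ for the binary entropy. The symbol $\log$ has base 2. Our participants use the phase gates
$$R(x)=|0\rangle\langle0|+e^{ix}|1\rangle\langle1|,$$
where $R(0)=I$ is reflection.

An honest TP sends $|+\rangle$ through Alice and Bob, measures $X$, and announces $c\in\{+,-,\varnothing\}$. The photon is lost ($c=\varnothing$) with probability $1-\eta$. Otherwise the result is flipped with probability $Q\le 1/2$. If Alice applies $R(x)$ and Bob applies $R(y)$, then
$$\Pr[c=-]=\eta\,f\!\left(\frac{x+y}{2}\right),\qquad f(t)=Q+(1-2Q)\sin^2t. \tag{1}$$

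**Attack model.** The adversary Eve controls TP and all quantum channels. She reads the authenticated classical channel between Alice and Bob. In a protocol of $N$ rounds, an *$m$-probe attack* is any quantum circuit that calls each of the $2N$ chosen gates at most $m$ times and produces the announcements. Eve has unlimited quantum memory and may interleave the calls in any order, also across rounds. This covers pulses of up to $m$ photons and repeated passes of one photon. The model of [4,6–8] is $m=1$.

**Security.** We use the standard composable definition [12]. A protocol is *$\varepsilon$-correct* if it accepts with unequal keys with probability at most $\varepsilon$. It is *$\varepsilon$-secret* if the subnormalized state of Alice's key and Eve upon acceptance is within trace distance $\varepsilon$ of one where the key is uniform and independent of Eve.

A rate $R$ is *achievable* if keys of length $\ell=(R-o(1))N$ are produced while both errors, and the abort probability with an honest TP, tend to 0. We define $C_m(\eta,Q)$ as the supremum of achievable rates over all protocols of the following kind. In each round the honest TP prepares one qubit, Alice and Bob apply single-qubit unitaries of their choice, and TP measures in a basis and announces the result. Public discussion is unrestricted and may occur between rounds.

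**The protocol of [4].** There, TP must announce $+$ when both participants apply $H$. When both choose from $\{I,Z\}$, TP must announce $+$ exactly if they agree, and Alice's choice is the key bit. All other rounds are discarded. Table 1 shows how these gates act on $|y_\pm\rangle=(|0\rangle\pm i|1\rangle)/\sqrt2$.

**Table 1** Transitions of the $Y$ eigenstates, up to a phase

| Input | $I$ | $Z$ | $H$ |
|---|---|---|---|
| $y_+$ | $y_+$ | $y_-$ | $y_-$ |
| $y_-$ | $y_-$ | $y_+$ | $y_+$ |

**Proposition 1:** A 1-probe attack learns the entire key of [4] and passes every check. Hence Theorem 1 of [4] is false.

**Proof:** TP sends a separate $|y_+\rangle$ to each participant and measures each returned photon in the $Y$ basis. This reveals whether that participant applied $I$. TP announces $+$ exactly when the two results agree. The pairs $(H,H),(I,I),(Z,Z)$ give $+$, and $(I,Z),(Z,I)$ give $-$, as required. In a key round, the first result is Alice's bit. ∎

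## 3. Proposed protocol

The two versions differ in their gates, in the set $\mathcal C$ of announcements kept for the key, and in a *score* $\sigma$ assigned to test rounds.

**Version A ($m=1$).** Fix $0<u<\pi/2$, and put $\kappa=\cos u$ and $\gamma=(5-3\kappa^2)/2$. For bits $a$ and $b$, Alice's key gate is $R(2ua)$ and Bob's is $R(-2ub)$. The test gates are the same two gates. We take $\mathcal C=\{+,-\}$ and read $\varnothing$ as $+$. Table 2 defines the score.

**Table 2** Scores in Version A

| Bits | $c$ | Probability of $c$ when $\eta=1$, $Q=0$ | $\sigma+\gamma$ |
|---|---|---|---|
| $a=b$ | $+$ | $1$ | $1$ |
| $a=b$ | $-$ | $0$ | $8/\kappa^2-2$ |
| $a\ne b$ | $+$ | $\kappa^2$ | $4/\kappa^2-3$ |
| $a\ne b$ | $-$ | $1-\kappa^2$ | $0$ |

**Version B ($m\ge2$).** Put $n=m-1$ and fix $0<u<\pi/(2n)$. The key gates are $R((-1)^au)$ and $R((-1)^bu)$, and $\mathcal C=\{-\}$. Define
$$t_0=0,\qquad t_r=\frac{(2r-1)\pi}{2n}\quad(1\le r\le n),\qquad t_m=\pi .$$
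The test angles are $\Theta=\{\pm u,\pm t_0,\dots,\pm t_m\}$ modulo $2\pi$, so $|\Theta|=2m+2$.

Let $L_0,\dots,L_m$ be the Lagrange basis polynomials for the nodes $\cos t_r$, and let $\omega_r=|L_r(\cos u)|$. Fix weights $w_r>0$ and put $\Omega=\sum_r\omega_rw_r$. The score is 0 unless $c=-$. For $c=-$ and angles $x,y$ it is
$$\sigma=\frac{|\Theta|^2}{4}\Big(\mathbf 1[x=-y=\pm u]+\Omega\sum_{r=0}^m\frac{\omega_r}{w_r}\big(\mathbf 1[x=y=t_r]+\mathbf 1[x=y=-t_r]\big)\Big). \tag{2}$$

**Common parameters.** Fix $\tau,\varepsilon\in(0,1)$, $e_0\in(0,1/2]$, and integers $k,\lambda,\ell$. Put
$$\beta=\frac{(1-\tau)^2}{\tau^2},\qquad M=\max\{1,\beta\max|\sigma|\},\qquad \Delta=2M\sqrt{2N\ln(1/\varepsilon)} .$$

**Step 1** TP sends $N$ photons in the state $|+\rangle$ to Alice, one at a time.

**Step 2** Alice privately marks each round "test" with probability $\tau$ and "key" otherwise. For "key" she draws a uniform bit $a$ and applies its gate. For "test" she applies a uniformly random test gate. She forwards the photon to Bob.

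**Step 3** Bob does the same independently, with bit $b$, and returns the photon to TP.

**Step 4** TP measures in the X basis and announces $c_1,\dots,c_N$.

**Step 5** Alice and Bob confirm that they received the same announcements and then publish their marks.

- **Case 1.** Both marks are "test". They publish their gates and compute $\sigma$. Let $S$ be $\beta$ times the sum of these scores.
- **Case 2.** Both marks are "key" and $c_i\in\mathcal C$. They keep their bits. Let $\mathcal K$ be the set of these rounds.
- **Case 3.** Any other round is discarded.

They abort unless $|\mathcal K|\ge k$ and $S+\Delta\le e_0|\mathcal K|$.

**Step 6** Alice sends $\lambda$ bits of error-correction data and a two-universal hash of her string of $\lceil\log(1/\varepsilon)\rceil$ bits. Bob corrects his string and reports whether the hash matches. If it does not, they abort. Otherwise both apply a fresh two-universal hash with $\ell$ output bits.

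## 4. Security analyses

### Coherent attack

**Theorem 1:** Suppose that $N\ge2\ln(1/\varepsilon)$ and
$$\ell\le k\,(1-h(e_0))-\lambda-3\log(1/\varepsilon)-2 .$$
Then Version A is $\varepsilon$-correct and $3\varepsilon$-secret against all 1-probe attacks. The same holds for Version B against all $m$-probe attacks.

**Proof:** Correctness follows from the hash comparison. For secrecy we follow the phase-error approach [13], and bound phase errors by an operator inequality in the manner of [14,15]. The new ingredients are the inequalities in Parts 2 and 3.

*Part 1: An equivalent description.* Let each participant store each round's choice in a register prepared as $\sum_\xi\sqrt{p_\xi}|\xi\rangle$, where $p_\xi$ is the probability of choice $\xi$. This register controls the gate. Measuring the registers after Step 4 reproduces the protocol. We may attach arbitrary phases to the choices, since they are eventually measured. We also purify Eve's circuit.

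Let $\rho_{\mathbf c}$ be the subnormalized state of the registers given the announcements $\mathbf c$, and let $\rho=\sum_{\mathbf c}\rho_{\mathbf c}$. Measure everything except the bits of the rounds in $\mathcal K$. Two qubits remain for each such round. The real protocol measures them in the Z basis. If they are measured in the X basis instead, call the event $X_AX_B=-c_i$ a *phase error*.

In this second experiment, let $s_i=1$ for a phase error, $s_i=-\beta\sigma$ in Case 1, and $s_i=0$ otherwise. Then $\sum_is_i=N_{\rm ph}-S$, where $N_{\rm ph}$ counts phase errors. The value $s_i$ is the outcome of an observable $W_{c_i}$ on the registers of round $i$, with $\|W_c\|\le M$.

We will find a projector $\Pi$ and a Hermitian operator $G=\Pi G\Pi$ on the registers of one round such that:

- (i) $\rho$ is supported on the range of $\Pi^{\otimes N}$;
- (ii) $\Pi W_c\Pi\le G$ for every $c$;
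- (iii) $\operatorname{Tr}[\rho\,(\alpha\Pi+\nu G)^{\otimes N}]=\alpha^N$ for all real $\alpha,\nu$.

*Part 2: Version A.* Each register consists of a mark and a bit. The gate does not depend on the mark, so the marks stay in their initial state. Let $\Pi$ project onto that state of the marks. This gives (i).

We may assume that every gate is called exactly once, by adding dummy calls. Up to a phase, $R(2ua)=R(u)\exp(i(-1)^auZ/2)$. A call therefore maps Alice's bit qubit and Eve's state $|\phi\rangle$ as
$$|+\rangle|\phi\rangle\mapsto\cos\tfrac u2\,|+\rangle R(u)|\phi\rangle+i\sin\tfrac u2\,|-\rangle R(u)Z|\phi\rangle .$$
The bit qubit is not touched again, so it could be measured in the X basis at once. The outcome has mean $\cos u=\kappa$, whatever happened before. Bob's case is the same with $-u$. Thus, in $\rho$, the X outcomes of all $2N$ bit qubits are independent with mean $\kappa$.

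Let $P_=$ and $P_{\ne}$ project onto $a=b$ and $a\ne b$. Put
$$\Xi_\pm=\tfrac12(I\pm X_AX_B),\qquad \bar X=\tfrac12(X_A+X_B),\qquad G_0=3\Xi_+-\tfrac4\kappa\bar X .$$
The operator $G_0$ is diagonal in the X basis, and its mean is $\frac32(1+\kappa^2)-4=-\gamma$. Hence $G=(1-\tau)^2\,\Pi(G_0+\gamma I)\Pi$ satisfies (iii).

The operator $\bar X$ vanishes on the range of $\Xi_-$. It exchanges $\Phi^+=(|00\rangle+|11\rangle)/\sqrt2$ and $\Psi^+=(|01\rangle+|10\rangle)/\sqrt2$, which span the range of $\Xi_+$. So for every $z>0$,
$$\bar X\le z|\Phi^+\rangle\langle\Phi^+|+z^{-1}|\Psi^+\rangle\langle\Psi^+| .$$
Taking $z=\kappa$ and $z=2/\kappa$ gives
$$\bar X\le\kappa\,\Xi_++\Big(\frac1\kappa-\kappa\Big)P_{\ne},\qquad \bar X\le\frac\kappa2\,\Xi_++\Big(\frac2\kappa-\frac\kappa2\Big)P_= .$$
Substituting these into $G_0$ yields
$$\Xi_--I-\Big(\frac4{\kappa^2}-4\Big)P_{\ne}\le G_0,\qquad \Xi_+-\Big(\frac8{\kappa^2}-2\Big)P_=\le G_0 . \tag{3}$$

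Let $\hat\sigma_c$ be the score in Table 2, viewed as an operator on the two bits. Then Eq. (3) says that $\Xi_{-c}-\hat\sigma_c\le G_0+\gamma I$ for both signs $c$. On the range of $\Pi$ we have $\Pi W_c\Pi=(1-\tau)^2(\Xi_{-c}-\hat\sigma_c)$, so (ii) holds.

*Part 3: Version B.* Each call to $R(x)$ is affine in $e^{ix}$. As in the polynomial method [16], Eve's final vector is therefore a polynomial of degree at most $m$ in each $e^{ix_i}$ and each $e^{iy_i}$. Represent angles in $(-\pi,\pi]$, and attach the phase $e^{-im(x_i+y_i)/2}$ to round $i$.

Let $\Pi$ project onto the space of vectors
$$\sum_{\xi,\zeta}\sqrt{p_\xi p_\zeta}\,\psi(x_\xi,y_\zeta)\,|\xi,\zeta\rangle,\qquad \psi(x,y)=\sum_{j,l=0}^m v_{jl}\,e^{i(j-m/2)x+i(l-m/2)y},$$
where the $v_{jl}$ are arbitrary complex numbers and $x_\xi,y_\zeta$ are the angles of the choices. Expanding Eve's vector in monomials proves (i). We take $G=0$, so (iii) is immediate. Since $W_c=0$ for $c\ne-$, only (ii) for $c=-$ remains.

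Fix a vector of the above form and put $g(t)=\psi(t,t)$. This is a trigonometric polynomial of degree at most $m$. So $g(t)+g(-t)$ is a polynomial of degree at most $m$ in $\cos t$, and
$$g(u)+g(-u)=\sum_{r=0}^mL_r(\cos u)\,\big(g(t_r)+g(-t_r)\big).$$
By the Cauchy–Schwarz inequality,
$$\tfrac12|g(u)+g(-u)|^2\le\Omega\sum_r\frac{\omega_r}{w_r}\big(|g(t_r)|^2+|g(-t_r)|^2\big). \tag{4}$$

For $c=-$, a phase error is the projection onto $\Phi^+$ and $\Psi^+$. Its probability is
$$\frac{(1-\tau)^2}{4}\Big(\tfrac12|g(u)+g(-u)|^2+\tfrac12|\psi(u,-u)+\psi(-u,u)|^2\Big).$$
By Eq. (2), the expected contribution of the round to $S$ is
$$\frac{(1-\tau)^2}{4}\Big(|\psi(u,-u)|^2+|\psi(-u,u)|^2+\Omega\sum_r\frac{\omega_r}{w_r}\big(|g(t_r)|^2+|g(-t_r)|^2\big)\Big).$$
By Eq. (4), the first expression is at most the second. This proves (ii).

*Part 4: Counting phase errors.* Put $\nu=\Delta/(2NM^2)$. The assumption on $N$ gives $\nu M\le1$. Since $e^z\le1+z+z^2$ for $|z|\le1$, property (ii) gives
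$$0\le\Pi e^{\nu W_c}\Pi\le(1+\nu^2M^2)\Pi+\nu G .$$
Tensor products preserve inequalities between positive operators, and the right side does not depend on $c$. By (i) and (iii),
$$\mathbb E\,e^{\nu(N_{\rm ph}-S)}=\sum_{\mathbf c}\operatorname{Tr}\Big[\rho_{\mathbf c}\bigotimes_ie^{\nu W_{c_i}}\Big]\le(1+\nu^2M^2)^N .$$
Markov's inequality now gives
$$\Pr[N_{\rm ph}>S+\Delta]\le e^{-\Delta^2/(4NM^2)}=\varepsilon^2 . \tag{5}$$

*Part 5: Secrecy.* Give Eve the record $\mathcal T$ of the announcements and of everything measured before the key qubits. For each $\mathcal T$ that passes Step 5, let $\Psi_{\mathcal T}$ be the subnormalized vector of the key qubits and Eve. Let $\Psi'_{\mathcal T}$ be its projection onto at most $e_0|\mathcal K|$ phase errors.

By Eq. (5), $\sum_{\mathcal T}\|\Psi_{\mathcal T}-\Psi'_{\mathcal T}\|^2\le\varepsilon^2$. The two resulting states therefore have trace distance at most
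$$\sum_{\mathcal T}\|\Psi_{\mathcal T}\|\,\|\Psi_{\mathcal T}-\Psi'_{\mathcal T}\|\le\varepsilon .$$

We bound the entropy in $\Psi'_{\mathcal T}$ as in [17]. Measuring Bob's qubits in the X basis does not change the joint state of Alice and Eve. For each outcome, that state is $\sum_{z\in\mathcal Z}|z\rangle_X|v_z\rangle$ with $|\mathcal Z|\le2^{|\mathcal K|h(e_0)}$. Any Z outcome of Alice leaves Eve with a vector $2^{-|\mathcal K|/2}\sum_z\pm|v_z\rangle$. By Cauchy–Schwarz, the corresponding operator is at most $2^{-|\mathcal K|}|\mathcal Z|\sum_z|v_z\rangle\langle v_z|$. Summing over Bob's outcomes shows that Alice's string has min-entropy at least $k(1-h(e_0))$ given Eve.

Step 6 reveals at most $\lambda+\log(1/\varepsilon)+2$ bits, including Bob's report. The remaining min-entropy is thus $H\ge\ell+2\log(1/\varepsilon)$. By the leftover hash lemma [12], an $\ell$-bit two-universal hash is within distance $\frac12 2^{-(H-\ell)/2}\le\varepsilon/2$ of ideal. Returning from $\Psi'$ to $\Psi$ costs $\varepsilon$ for the real state and $\varepsilon$ for the ideal state. The total is at most $3\varepsilon$. ∎

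### Key rates

**Theorem 2:**

(a) For $\eta=1$ and $Q\le\kappa^2/12$, Version A achieves
$$R_A=1-h\!\left(\frac{6Q}{\kappa^2}\right)-h\!\left(\frac{\kappa^2}2+Q(1-\kappa^2)\right).$$
For $Q=0$ it achieves $1-\frac{1+\kappa^2}{2}\,h\big(\frac{\kappa^2}{1+\kappa^2}\big)$, which tends to 1 as $\kappa\to0$.

(b) Put $e_b=Q/(f(u)+Q)$ and $e_p=e_b+\sin^2(nu+\arcsin\sqrt{e_b})$. If $e_p<1/2$, Version B achieves
$$R_B=\frac{\eta\,(f(u)+Q)}2\,\big[1-h(e_b)-h(e_p)\big].$$
In particular, a suitable $u$ gives $R_B\ge0.029\,\eta/n^2$ when $Q=0$, and $R_B\ge\eta/(200n^2)$ when $Q\le1/(600n^2)$.

**Proof:** For the honest TP, let $p=\Pr[c\in\mathcal C]$ when both marks are "key", and let $\bar\sigma$ be the mean score in Case 1. Then $|\mathcal K|/N\to(1-\tau)^2p$ and $S/N\to(1-\tau)^2\bar\sigma$.

Take $\varepsilon=e^{-\sqrt N}$, so that $\Delta=o(N)$. Choose $k$ just below $(1-\tau)^2pN$ and $e_0$ just above $\bar\sigma/p$. By the Slepian–Wolf theorem, $\lambda$ can be taken just above $H(a|b,c)$ bits per kept round. Letting $\tau\to0$, Theorem 1 gives the rate
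$$p\,\big[1-h(\bar\sigma/p)-H(a|b,c)\big],$$
provided that $\bar\sigma/p\le1/2$.

(a) Here $p=1$. Table 2 gives $\bar\sigma=Q(6/\kappa^2-7+3\kappa^2)\le6Q/\kappa^2$. Bob guesses $a=b$ exactly when $c=+$, and errs with probability $\kappa^2/2+Q(1-\kappa^2)$. This bounds $H(a|b,c)$.

For $Q=0$, the result $-$ leaves no uncertainty. The result $+$ has probability $(1+\kappa^2)/2$ and conditional error $\kappa^2/(1+\kappa^2)$.

(b) By Eq. (1), $p=\eta(f(u)+Q)/2$, $H(a|b,c)=h(e_b)$, and
$$\bar\sigma=\frac\eta2\Big[Q+\Big(\sum_r\omega_rw_r\Big)\Big(\sum_r\frac{\omega_rf(t_r)}{w_r}\Big)\Big].$$
As $w_r\to\sqrt{f(t_r)}$, the product tends to $\big(\sum_r\omega_r\sqrt{f(t_r)}\big)^2$. We bound this sum with the kind of interpolation used for polynomials with a circular majorant [18].

The interior nodes $z_r=\cos t_r$ are the zeros of the Chebyshev polynomial $T_n$, and $|T_n'(z_r)|=n/\sin t_r$. Put $z=\cos u$, which exceeds every interior node. Then
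$$\omega_0=\frac{1+z}2T_n(z),\qquad\omega_m=\frac{1-z}2T_n(z),\qquad\omega_r=\frac{(1-z^2)\,T_n(z)}{n\sin t_r\,(z-z_r)}\quad(1\le r\le n).$$
Since $\sum_{r=1}^nT_n(z)/(z-z_r)=T_n'(z)=n\sin(nu)/\sin u$, we obtain
$$\omega_0+\omega_m=\cos nu,\qquad\sum_{r=1}^n\omega_r\sin t_r=\sin u\,\sin nu . \tag{6}$$

At the interior nodes $\sin t_r\ge\sin u$, so $f(t_r)\le f(u)\sin^2t_r/\sin^2u$. At the two endpoints $f=Q$. Eq. (6) therefore gives
$$\sum_r\omega_r\sqrt{f(t_r)}\le\sqrt{f(u)}\,\sin nu+\sqrt Q\,\cos nu .$$
Hence $\bar\sigma/p\le e_p$ in the limit, which proves the formula for $R_B$.

For the numerical bounds, note that $f(u)+Q\ge\sin^2u\ge\sin^2(nu)/n^2$.

- For $Q=0$, take $nu=0.4$. Then $\sin^2(nu)>0.1516$ and $h(e_p)<0.614$.
- For $Q\le1/(600n^2)$, take $nu=0.3$. Then $\sin^2(nu)>0.0873$, $e_b<0.02$ and $e_p<0.203$. So $1-h(e_b)-h(e_p)>0.13$.

Substitution gives the two stated bounds. ∎

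At $Q=0$ the value $e_p=\sin^2nu$ cannot be lowered, by an attack like one in [11]. Eve runs the honest protocol with one probe of each gate. She also sends $n$ qubits in the state $(|0^n\rangle+|1^n\rangle)/\sqrt2$ through both gates. Her states for the two key values have overlap $\cos2nu$, so her Holevo information is $h(\sin^2nu)$.

### Limits for all protocols

**Theorem 3:**

(a) $C_m(\eta,Q)\le\eta$. If either participant has only one gate, no positive rate is achievable.

(b) $C_m(\eta,Q)\le480\,\eta/(m+2)^2$.

(c) $C_m(\eta,Q)=0$ if $\frac23\sin^2\frac\pi{m+3}\le Q\le\frac12$.

**Proof:** *Part 1: An information bound.* We adapt the conditional mutual information bound of [19]. Let $U$ and $V$ be Alice's and Bob's gates in a round. Consider an attack that, in each round, gives Eve a classical estimate $\hat U$ whose law depends only on $U$. Suppose it then produces $c$ with a law $P(\cdot|U,\hat U,V)$ that averages to the honest one. Suppose also that for some $q$ and all $U,V$,
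$$\mathbb E_{\hat U}\,D\big(P(\cdot|U,\hat U,V)\,\big\|\,q(\cdot|\hat U,V)\big)\le D_0 , \tag{7}$$
where $D$ is the relative entropy in bits. We claim that every achievable rate is at most $D_0$.

Let $r_A,r_B$ be the participants' private randomness and $\mathcal T$ Eve's current record. Initially $I(r_A:r_B|\mathcal T)=0$. A message generated from $(r_A,\mathcal T)$ or from $(r_B,\mathcal T)$ cannot increase this quantity, by the chain rule. That covers public discussion and the estimate $\hat U$. An announcement increases it by at most $I(r_A:c\,|\,r_B,\mathcal T)$. This is at most $D_0$, because $(r_B,\mathcal T)$ determines $V$ and $\hat U$.

The final keys thus satisfy $I(K_A:K_B|\mathcal T)\le ND_0$. The participants see the honest distribution, so they abort with vanishing probability. Correctness, secrecy and Fano's inequality then give $I(K_A:K_B|\mathcal T)\ge(1-o(1))\ell-2$. This proves the claim.

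For (a), let Eve act honestly, and let $q$ give probability $\eta/2$ to each sign. Then $D_0=\eta$. If Alice has one gate, take $q=P$, so that $D_0=0$. Bob's case is symmetric.

*Part 2: Estimating a gate.* We use the covariant scheme of [20,21]. Up to a phase, $U\in SU(2)$. With $J-3$ parallel calls, Eve can apply the direct sum of the irreducible representations $U^{(d)}$ with dimensions
$$d\in\mathcal D=\{d:\ 0<d<J,\ d\equiv J\bmod2\}.$$
She applies it to a superposition of maximally entangled states, one for each $d$, with real amplitudes $\alpha_d$. She then measures the POVM with vectors $\bigoplus_d\sqrt d\,\operatorname{vec}(\hat U^{(d)})$ and Haar measure $d\hat U$. This POVM is complete by Schur orthogonality.

The error $\hat U^\dagger U$ has Haar density $|\sum_d\alpha_d\chi_d|^2$, where $\chi_d$ is the character. Its law is therefore conjugation invariant and independent of $U$. Write its eigenvalues as $e^{\pm i\theta}$ with $\theta\in[0,\pi]$. Since $\chi_d=\sin d\theta/\sin\theta$ and the Haar density of $\theta$ is $\frac2\pi\sin^2\theta$, the angle $\theta$ has density
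$$\tfrac2\pi F(\theta)^2,\qquad F(\theta)=\sum_{d\in\mathcal D}\alpha_d\sin d\theta .$$

Set $\alpha_{-1}=-\alpha_1$ and $\alpha_0=\alpha_J=0$. The sine coefficients of $\sin^2\theta\,F(\theta)$ are $(2\alpha_d-\alpha_{d-2}-\alpha_{d+2})/4$ for $d\in\mathcal D$, and $-\alpha_{J-2}/4$ for $d=J$. On $\mathcal D$, this second difference multiplies the sequence $\sin(j\pi d/J)$ by $\sin^2(j\pi/J)$.

For $\alpha_d\propto\sin(\pi d/J)$, Parseval's identity gives
$$\mathbb E\sin^2\theta=\sin^2(\pi/J). \tag{8}$$

Now take $\alpha_d\propto\sin(\pi d/J)+\frac12\sin(2\pi d/J)$ with $J\ge22$. The two sine sequences are orthogonal on $\mathcal D$, each with squared norm $J/4$. The unnormalized value at $d=J-2$ is $\sin\frac{2\pi}J\,(1-\cos\frac{2\pi}J)\le4\pi^3/J^3$. Hence
$$\mathbb E\sin^4\theta\le\frac{16}{5J}\Big[\frac J4\Big(\sin^4\frac\pi J+\frac14\sin^4\frac{2\pi}J\Big)+\frac{\pi^6}{J^6}\Big]\le\frac{4\pi^4}{J^4}+\frac{16\pi^6}{5J^7}\le\Big(\frac{20}{J^2}\Big)^2 . \tag{9}$$

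*Part 3: Proof of (b).* Put $J=m+2$. For $J\le21$ the bound follows from (a). Otherwise put $\delta=20/J^2<1/24$. Eve runs the honest protocol with one probe, and uses the other $m-1$ probes of Alice's gate to obtain Eq. (9).

First let $\eta=1$ and $Q=0$. Let $p=\sin^2\varphi$ be the probability of the result $-$, and let $\hat p=\sin^2\hat\varphi$ be the same probability with $\hat U$ in place of $U$. Here $\varphi,\hat\varphi\in[0,\pi/2]$.

The two output states have overlap at least $|\cos\theta|$. The triangle inequality for the angle between states gives $|\sin(\varphi-\hat\varphi)|\le s$, where $s=\sin\theta$. Therefore
$$|p-\hat p|=|\sin(\varphi-\hat\varphi)\sin(\varphi+\hat\varphi)|\le2s\sqrt{\hat p(1-\hat p)}+s^2 .$$

Choose $q=\delta+(1-2\delta)\hat p$. Then $|q-\hat p|\le\delta$, and $q(1-q)$ is at least both $\hat p(1-\hat p)$ and $\delta(1-\delta)$. Thus
$$\frac{|p-q|}{\sqrt{q(1-q)}}\le2s+\frac{s^2+\delta}{\sqrt{\delta(1-\delta)}} .$$
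By Eq. (9) and Minkowski's inequality, the right side has root mean square at most $2\sqrt\delta\,(1+(1-\delta)^{-1/2})<4.05\sqrt\delta$.

Since $D(p\|q)\le(p-q)^2/(q(1-q)\ln2)$, Eq. (7) holds with $D_0=24\delta=480/J^2$. Applying the flips $Q$ to both distributions cannot increase $D$. Applying the loss to both multiplies $D$ by $\eta$. This proves (b).

*Part 4: Proof of (c).* Put $J=m+3$. Eve uses all $m$ probes of Alice's gate to obtain Eq. (8). She applies $\hat U$ to a fresh photon, sends it through Bob, and measures as TP should.

By conjugation invariance, replacing $U$ by $\hat U$ shrinks the average Bloch vector by the factor
$$\mathbb E\,\frac{1+2\cos2\theta}{3}=1-\frac43\sin^2\frac\pi J .$$
This is the honest behavior at error rate $\frac23\sin^2(\pi/J)$. Eve adds flips and loss to match $Q$ and $\eta$. The law of $c$ now depends only on $\hat U$ and $V$, so $D_0=0$. ∎

Theorems 1–3 together prove the three statements in Section 1.

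## 5. Comparison

Table 3 compares protocols whose participants only apply gates. Efficiency refers to an ideal channel.

**Table 3** Comparison of protocols without participant sources or detectors

| | Kuo–Hwang [4] | Qline with BB84 [7,8] | Rotational mode of [9] | Version A | Version B |
|---|---|---|---|---|---|
| Quantum resource | Single photons | Single photons | Bell states | Single photons | Single photons |
| Gates per participant | 3 | 4 | 2 | **2** | $2m+2$ |
| Probes allowed per gate | 1 | 1 | Prescribed source | 1 | **Any given $m$** |
| Security against TP | Broken | Composable | Prescribed TP only | Composable | Composable |
| Qubit efficiency | $2/9$ claimed | $\to1$ with biased bases | $1/4$ raw bits per pair | $\to1$ | $\ge0.029/(m-1)^2$ |

In terms of participants' capabilities, Version A is minimal by Theorem 3(a). With $u=\pi/4$ it already gives $0.31$ secret bits per photon, and with $\kappa=0.1$ it gives more than $0.95$. Its drawback is that it tolerates less noise and loss than the four-gate BB84 construction.

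In terms of attacks, a second probe breaks that construction completely. Eve stores $R(x)|+\rangle$ and measures it after the basis is announced. Version B stays secure for any given $m$ and any loss, with a rate and an error tolerance of optimal order. To our knowledge it is the first protocol with this property for participants who have no source, detector or monitor.

## 6. Conclusions

With a single-photon TP and single-qubit gates, two gates per participant suffice for composable security at an efficiency approaching 1. The single-qubit assumption can be relaxed to any bound $m$ on the number of probes. The best key rate is then $\Theta(\eta/m^2)$, and the largest tolerable error rate is $\Theta(1/m^2)$.

The proofs assume exact gates and a strict bound on the number of probes, not merely a bound on its mean. The constants in the upper and lower bounds are far apart, and the exact value of $C_m$ for $m\ge2$ remains open.
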